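\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{concl}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{ntn}[theorem]{Notation}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{disc}[theorem]{Discussion}

\newcommand{\mk}{\mathcal{K}}
\newcommand{\xc}{\mathbf{c}}
\newcommand{\GEM}{\operatorname{GEM}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\vp}{\varphi}
\newcommand{\rstr}{\upharpoonright}
\newcommand{\tlf}{\trianglelefteq}

\title{A short proof of the separation theorem for simple theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

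\begin{document}

\begin{abstract}
This paper gives a short proof of the separation theorem of Malliaris and Shelah. The theorem says that if $T_0$ is superstable and $T_1$ is unsuperstable for a countable context, then any Ehrenfeucht--Mostowski template can be enlarged so that the resulting model is as saturated as we like for $T_0$, but not $\aleph_1$-saturated for $T_1$. We adapt resplendence from models to templates. A resplendent template is obtained by a Henkin construction and one application of the Ramsey property, without reference to shearing. Both halves of the theorem are then checked directly in the model it generates.
\end{abstract}

\maketitle

\section{Introduction and motivation}

The purpose of this paper is to derive both halves of the separation theorem of Malliaris and Shelah \cite[Theorem 7.1]{MS} from a single, easily arranged property of templates.

Many simple theories, among them the random graph and the generic tetrahedron-free three-hypergraph, have only trivial dividing. To tell such theories apart, Malliaris and Shelah introduced \emph{shearing}, in which the indiscernible sequence of the definition of dividing is indexed by tuples from a member of a Ramsey class $\mk$. A \emph{countable context} $\xc=(I,\mk)$ singles out a countable $I\in\mk$. A theory is \emph{$\xc$-superstable} if no type keeps shearing as we exhaust $I$ by finite sets. These notions grew out of their work on the interpretability order \cite{MS1}, and they do distinguish the two theories just mentioned \cite{MS2}. The separation theorem shows that the distinction is visible in the saturation of generalized Ehrenfeucht--Mostowski models indexed by $I$.

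Let us recall the proof in \cite{MS}, which is the only one we know of. It consists of two constructions. For the unsuperstable theory, one builds an $\omega$-chain of templates, adding an instance of shearing at each step. Each step applies the Ramsey property, which moves the parameters, so the type to be omitted is followed through a sequence of partial automorphisms \cite[6.14]{MS}. For the superstable theory, one shows that a type can be realized by enlarging the template, and iterates this along a second, transfinite chain of templates \cite[6.9, 6.11]{MS}.

Here we choose the template first, and never change it. Recall that a model is \emph{resplendent} if it can be expanded to satisfy any small set of sentences consistent with its elementary diagram; see Barwise and Schlipf \cite{BS} for single sentences and Shelah \cite{Sh} for sets of them. We call a template resplendent if every small set of requirements on new functions, which can be met uniformly along the skeleton, is met by functions it already has. Such templates exist by Henkin's method \cite{H}: list the sets of requirements, accept each one that can be accepted, and extract indiscernibles once, at the end. A realization of a type, a copy of an instance of shearing, and a Skolem function are all described by such requirements. So neither chain of templates is needed.

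The definitions we need from \cite{MS} are recalled in \S\ref{s:def}. Resplendent templates are constructed in \S\ref{s:res} and applied in \S\ref{s:two}, and the theorem follows in \S\ref{s:sep}. No result of \cite{MS} is quoted in the proofs; the ideas taken from there are identified in \S\ref{s:rem}. The only outside tools are compactness and Robinson's joint consistency theorem.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Basic notation and definitions}\label{s:def}

\begin{conv}
Theories are first order and have infinite models. The theories $T,T_0,T_1$ are complete, $\tau(T)$ is the signature of $T$, and $|T|=|\tau(T)|+\aleph_0$. Tuples are finite and are written without bars. Constants count as function symbols of arity $0$.
\end{conv}

\begin{fact}[Joint consistency]\label{robinson}
Let $D$ be a complete theory in a signature $\tau$. Given any family of consistent extensions of $D$ whose signatures pairwise intersect in $\tau$, their union is consistent.
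\end{fact}

For two extensions this is Robinson's theorem \cite[Theorem 2.2.23]{CK}. The general case follows by induction and compactness.

\subsection*{Contexts and templates}
An \emph{index model class} is a universal class $\mk$ of linearly ordered structures which has the Ramsey property (recalled below), and in which every member has an $\aleph_0$-saturated, i.e.\ $\aleph_0$-universal and $\aleph_0$-homogeneous, extension. A \emph{countable context} is a pair $\xc=(I,\mk)$ with $I\in\mk$ countably infinite, subject to nondegeneracy conditions \cite[2.12]{MS} which we will not need.

Fix such a context and an $\aleph_0$-saturated $J\in\mk$ extending $I$. Unless we say otherwise, $s,t,u,v$ are tuples from $J$. Write $t\equiv u$ when $t$ and $u$ have the same quantifier-free type, and $t\equiv_s u$ when $st\equiv su$. Saturation of $J$ is used in the following form.
\begin{itemize}
\item[(E)] If $s't'$ is a tuple from any member of $\mk$, and $s\equiv s'$ is from $J$, then $st\equiv s't'$ for some $t$ from $J$. Here $s$ may be empty.
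\end{itemize}

A \emph{template} $\Phi$ proper for $\mk$ provides, for each $I'\in\mk$, a $\tau(\Phi)$-structure $\GEM(I',\Phi)$ generated by a \emph{skeleton} $\langle a_i:i\in I'\rangle$. It does so by prescribing the quantifier-free type of each concatenation $a_t=a_{t_0}\cdots a_{t_{n-1}}$ as a function of the quantifier-free type of $t$. As in \cite[2.7]{MS}, the $a_i$ are distinct nonempty tuples, and the common theory $T_\Phi$ of these structures is complete and has Skolem functions. Thus $t\equiv u$ implies $\tp(a_t)=\tp(a_u)$, and substructures are elementary.

The class of these templates is $\Upsilon_\xc$, and $\Upsilon_\xc[T]$ consists of those with $T\subseteq T_\Phi$. We write $\Phi\le\Psi$ when $\tau(\Phi)\subseteq\tau(\Psi)$ and always $\GEM(I',\Phi)\preceq\GEM(I',\Psi)\rstr\tau(\Phi)$, with the same skeleton.

\begin{ntn}
A \emph{$J$-sentence} in a signature $\tau$ is a sentence $\theta(a_t)$, where $\theta$ is a $\tau$-formula and the $a_j$ $(j\in J)$ are regarded as tuples of new constants. Let $D_\Phi$ be the set of $J$-sentences true in $\GEM(J,\Phi)$. For a set $\Sigma$ of $J$-sentences, its set of \emph{copies over $s$} is
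\[ \Sigma^s=\{\theta(a_u):\theta(a_t)\in\Sigma,\ u\equiv_s t\}. \]
When $s$ is empty we write $\Sigma^*$. We use the same notation for formulas $\theta(x,a_t)$. By (E), the copies of $\theta(a_t)$ do not change if we add dummy indices to $t$.
\end{ntn}

The \emph{Ramsey property} \cite[2.9]{MS} is the following assumption on $\mk$. Let $\langle b_j:j\in J\rangle$ be tuples in any structure, with lengths depending only on the quantifier-free type of $j$. Then there is a template $\Psi$, in a possibly larger signature, such that $\theta(a_t)\in D_\Psi$ whenever $\theta(b_u)$ holds for all $u\equiv t$. Applying this to a Skolemized model of $\Gamma^*$ and restricting to the original signature, we get:
\begin{itemize}
\item[(R)] If $\Gamma$ is a set of $J$-sentences in $\tau$ and $\Gamma^*$ is consistent, then $\Gamma$ extends to a complete consistent set $D$ of $J$-sentences in $\tau$ with $D^*=D$.
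\end{itemize}

\begin{obs}\label{template}
Let $D\supseteq D_\Phi$ be a complete consistent set of $J$-sentences in $\tau$, with $D^*=D$, whose $\tau$-part has Skolem functions. Then $D=D_\Psi$ for some template $\Psi\ge\Phi$.
\end{obs}

\begin{proof}
As $D^*=D$, the type which $D$ assigns to $a_t$ depends only on the quantifier-free type of $t$. This defines $\Psi$. For any $I'\in\mk$, (E) and compactness give an $I'$-indexed family with the assigned types, and its Skolem hull is $\GEM(I',\Psi)$. Since $D\supseteq D_\Phi$, its hull in $\tau(\Phi)$ is $\GEM(I',\Phi)$, which is elementary in the reduct because $T_\Phi$ has Skolem functions.
\end{proof}

\subsection*{Shearing}
The next two definitions take place in a monster model of $T$. We write $s\tlf t$ when $s$ is an initial segment of $t$.

\begin{defn}[{\cite[5.2]{MS}}]\label{shear}
Let $s\tlf t$ enumerate finite subsets of $I$. The formula $\vp(x,c)$ \emph{$(s,t)$-shears over $B$} if there is a family $\langle b_u:u\equiv_s t\rangle$ with $b_t=c$ such that:
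\begin{enumerate}
\item[(a)] $\tp(b_{u_0}\cdots b_{u_{k-1}}/B)$ depends only on the quantifier-free type of $u_0\cdots u_{k-1}$ over $s$;
\item[(b)] $\{\vp(x,b_u):u\equiv_s t\}$ is inconsistent.
\end{enumerate}
\end{defn}

\begin{defn}[{\cite[6.2]{MS}}, see also {\cite[1.10]{MS2}}]\label{unsuper}
$T$ is \emph{$\xc$-unsuperstable} if there are
\begin{enumerate}
\item[(a)] enumerations $s_0\tlf s_1\tlf\cdots$ of nonempty finite sets with union $I$,
\item[(b)] nonempty parameter sets $B_0\subseteq B_1\subseteq\cdots$, and
\item[(c)] a consistent set $\{\vp_n(x,c_n):n<\omega\}$, with $c_n$ from $B_{n+1}$,
\end{enumerate}
such that each $\vp_n(x,c_n)$ $(s_n,s_{n+1})$-shears over $B_n$. Otherwise $T$ is \emph{$\xc$-superstable}.
\end{defn}

\begin{rmk}
In \cite{MS} the family in \ref{shear} is indexed by all tuples, and the enumerations and $J$ may vary. This gives the same notion. The unused $b_u$ can be taken empty, and a change of enumerations only reindexes the family. Given a witness $b'$ indexed in another $\aleph_0$-saturated $J'\supseteq I$, ask that $b_{u_0}\cdots b_{u_{k-1}}$ have the type of $b'_{u'_0}\cdots b'_{u'_{k-1}}$ over $Bc$ whenever $tu_0\cdots u_{k-1}\equiv tu'_0\cdots u'_{k-1}$. By compactness, and (E) for $J$ and $J'$, this yields a witness indexed in $J$.
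\end{rmk}

\section{Resplendent templates}\label{s:res}

In this section we carry out the only construction of a template that the theorem requires. Let $\mu$ be an infinite cardinal.

\begin{defn}\label{resp}
A \emph{problem} over a signature $\tau$ is a pair $(\Sigma,s)$, where $s$ is a tuple from $J$, and $\Sigma$ is a set of at most $\mu$ $J$-sentences in $\tau$ together with a finite tuple $F$ of new function symbols, the \emph{unknowns}. For a tuple $f$ of function symbols of $\tau$ of the appropriate arities, let $\Sigma(f,s)$ be the result of replacing $F(-)$ by $f(a_s,-)$ throughout $\Sigma$.

A template $\Psi$ is \emph{$\mu$-resplendent} if for every problem $(\Sigma,s)$ over $\tau(\Psi)$,
\[ D_\Psi\cup\Sigma^s\text{ is consistent}\quad\Longrightarrow\quad \Sigma(f,s)\subseteq D_\Psi\text{ for some $f$ from }\tau(\Psi). \]
\end{defn}

\begin{lemma}\label{exist}
Let $\Phi\in\Upsilon_\xc$, and let $T_*$ be a theory consistent with $T_\Phi$. Then there is a $\mu$-resplendent $\Psi\ge\Phi$ with $T_*\subseteq T_\Psi$.
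\end{lemma}

\begin{proof}
Choose $\lambda=\lambda^\mu\ge|T_\Phi|+|T_*|+|J|$. Let $\tau$ be $\tau(\Phi)\cup\tau(T_*)$ together with $\lambda$ spare function symbols of each arity. Up to the names of the unknowns there are $\lambda$ problems over $\tau$; list them as $(\Sigma_\alpha,s_\alpha)$, $\alpha<\lambda$.

We define increasing sets $\Gamma_\alpha$ $(\alpha\le\lambda)$ of $J$-sentences in $\tau$, keeping $\Gamma_\alpha^*$ consistent. Start with $\Gamma_0=D_\Phi\cup T_*$, which is closed under copies and is consistent by \ref{robinson}. Take unions at limits. At stage $\alpha$, at most $\mu+|\alpha|<\lambda$ spare symbols occur in $\Gamma_\alpha\cup\Sigma_\alpha$, so we can choose a tuple $f_\alpha$ of distinct spare symbols, of the appropriate arities, which do not. Put
\[ \Gamma_{\alpha+1}=\Gamma_\alpha\cup\Sigma_\alpha(f_\alpha,s_\alpha) \]
if this keeps $\Gamma_{\alpha+1}^*$ consistent, and $\Gamma_{\alpha+1}=\Gamma_\alpha$ otherwise. Finally use (R) to extend $\Gamma_\lambda$ to a complete $D=D^*$.

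Now fix $\alpha$, write $\Sigma,s,f$ for $\Sigma_\alpha,s_\alpha,f_\alpha$, and suppose $D\cup\Sigma^s$ is consistent. We show that $\Sigma(f,s)$ was accepted at stage $\alpha$, and so is contained in $D$. For $s'\equiv s$ let
\[ \Delta_{s'}=\{\theta(a_u):\theta(a_t)\in\Sigma,\ s'u\equiv st\}. \]
Each $D\cup\Delta_{s'}$ is consistent. Indeed, if $v'$ lists the indices in a finite part of it, (E) gives $v$ with $sv\equiv s'v'$, and renaming $a_{v'}$ as $a_v$ carries that part into $D\cup\Sigma^s$.

Give each $\Delta_{s'}$ its own unknowns $F_{s'}$. Since $D$ is complete, \ref{robinson} provides one model of $D$ and all the $\Delta_{s'}$. The tuples $a_{s'}$ are distinct, so we may reinterpret $f$ in this model so that
\[ f(a_{s'},-)=F_{s'}(-)\qquad\text{for all }s'\equiv s. \]
The sets $\Gamma_\alpha^*\subseteq D$ and $\Delta_{s'}$ do not mention $f$, so they remain true. Every member of $\Sigma(f,s)^*$ is a member of some $\Delta_{s'}$ with $f(a_{s'},-)$ in place of $F_{s'}(-)$, so it is now true too. Thus $\Sigma(f,s)$ was accepted.

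In particular, take $s$ empty and let $\Sigma$ consist of a Skolem axiom
\[ \forall y\,\big(\exists x\,\psi(x,y)\to\psi(F(y),y)\big) \]
for a $\tau$-formula $\psi$. This is consistent with $D$, so $D$ has a Skolem function for $\psi$ in $\tau$. By \ref{template}, $D=D_\Psi$ for some $\Psi\ge\Phi$, and we have shown that $\Psi$ is $\mu$-resplendent.
\end{proof}

\section{Superstability and unsuperstability}\label{s:two}

\begin{hyp}
In this section $\Psi\in\Upsilon_\xc[T]$ is $\mu$-resplendent and $|T|\le\mu$. Let $M=\GEM(I,\Psi)\preceq N=\GEM(J,\Psi)$. For $s$ from $I$, let $M_s$ be the submodel generated by $a_s$, so its tuples have the form $\sigma(a_s)$ for $\sigma$ a tuple of $\tau(\Psi)$-terms. All types are in $\tau(T)$.
\end{hyp}

First we apply resplendence with an unknown constant.

\begin{claim}\label{sat}
If $T$ is $\xc$-superstable, then $M\rstr\tau(T)$ is $\mu^+$-saturated.
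\end{claim}

\begin{proof}
Let $p(x)$ be a complete type over $M$ and let $A\subseteq M$, $|A|\le\mu$. It suffices to realize $p\rstr A$. Write the formulas of $p$, in all possible ways, as $\vp(x,\sigma(a_t))$ with $t$ from $I$.

Suppose $s$ enumerates a finite subset of $I$ and $p^s$ is not finitely satisfiable in $N$. Then finitely many formulas of $p$ already have inconsistent copies over $s$. Write their conjunction as $\vp(x,\sigma(a_t))\in p$, where $t$ extends $s$ and enumerates as large a finite subset of $I$ as we wish. This formula has parameters in $M_t$, and it $(s,t)$-shears over $M_s$: the family $b_u=\sigma(a_u)$ satisfies \ref{shear}(a) by indiscernibility of the skeleton, and \ref{shear}(b) by the choice of $\vp$. If this happened for every $s$, we could iterate it to get $s_0\tlf s_1\tlf\cdots$ exhausting $I$, and $T$ would be $\xc$-unsuperstable with $B_n=M_{s_n}$. So $p^s$ is finitely satisfiable in $N$ for some $s$ from $I$.

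Let $\Sigma$ contain one expression of each formula of $p\rstr A$, with an unknown constant in place of $x$. Then $|\Sigma|\le\mu$ and $D_\Psi\cup\Sigma^s$ is consistent. By resplendence some $f(a_s)\in M$ realizes $p\rstr A$.
\end{proof}

Next we apply it with unknown functions which enumerate a witness to shearing.

\begin{claim}\label{unsat}
If $T$ is $\xc$-unsuperstable, then $M\rstr\tau(T)$ is not $\aleph_1$-saturated.
\end{claim}

\begin{proof}
Let $s_n$ and $\vp_n(x,c_n)$ be as in \ref{unsuper}. We choose tuples $d_n$ from $M_{s_{n+1}}$ so that
\[ \tp(d_0\cdots d_n)=\tp(c_0\cdots c_n)\quad\text{and}\quad\vp_n(x,d_n)\text{ has no solution in }M_{s_n}. \]
This suffices, since then $\{\vp_n(x,d_n):n<\omega\}$ is consistent and is omitted in $M=\bigcup_n M_{s_n}$.

At step $n$ write $s=s_n$, $t=s_{n+1}$ and $d_0\cdots d_{n-1}=\sigma(a_s)$. The formula $\vp_n(x,c_n)$ $(s,t)$-shears over $c_0\cdots c_{n-1}$, a tuple with the same type as $\sigma(a_s)$. So some elementary extension of $N$ contains a family $\langle b_u:u\equiv_s t\rangle$ which witnesses that $\vp_n(x,b_t)$ $(s,t)$-shears over $\sigma(a_s)$, and has $\tp(\sigma(a_s)b_t)=\tp(c_0\cdots c_n)$. Choose a finite set $U$ of indices with $\{\vp_n(x,b_u):u\in U\}$ inconsistent. Let $\Sigma$ be the set of at most $|T|$ sentences expressing
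\begin{gather}
\tp\big(\sigma(a_s)\,F(a_t)\big)=\tp(c_0\cdots c_n), \label{e1}\\
\neg\exists x\bigwedge_{u\in U}\vp_n(x,F(a_u)). \label{e2}
\end{gather}
Setting $F(a_u)=b_u$ for all $u\equiv_s t$ satisfies $\Sigma$, and by \ref{shear}(a) it satisfies $\Sigma^s$. By resplendence, \eqref{e1} and \eqref{e2} hold in $N$ with $F(-)=f(a_s,-)$ for some $f$ from $\tau(\Psi)$.

Let $d_n=f(a_s,a_t)$. It lies in $M_t$ and has the required type by \eqref{e1}. If a tuple $\rho(a_s)$ from $M_s$ satisfied $\vp_n(x,f(a_s,a_t))$, then by indiscernibility it would satisfy $\vp_n(x,f(a_s,a_u))$ for every $u\equiv_s t$, contradicting \eqref{e2}.
\end{proof}

\section{The separation theorem}\label{s:sep}

\begin{conv}\label{clash}
As in \cite[6.8]{MS}, if a theory $T_\ell$ is not already part of $T_\Phi$, its symbols are taken to be outside $\tau(\Phi)$. In either case $T_\ell\cup T_\Phi$ is consistent (in the second, by \ref{robinson} over the theory of an infinite set), and this is all we use.
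\end{conv}

\begin{theorem}[Separation Theorem]\label{main}
Let $\xc=(I,\mk)$ be a countable context. Let $T_0$ be $\xc$-superstable and $T_1$ be $\xc$-unsuperstable, in disjoint signatures of any size. For every $\Phi\in\Upsilon_\xc$ and every cardinal $\mu$ there is $\Psi\ge\Phi$ in $\Upsilon_\xc[T_0]\cap\Upsilon_\xc[T_1]$ such that $\GEM(I,\Psi)\rstr\tau(T_0)$ is $\mu$-saturated and $\GEM(I,\Psi)\rstr\tau(T_1)$ is not $\aleph_1$-saturated.
\end{theorem}

\begin{proof}
We may assume $\mu\ge|T_0|+|T_1|$. By \ref{clash} and \ref{robinson}, $T_*=T_0\cup T_1$ is consistent with $T_\Phi$. Take $\Psi$ from Lemma \ref{exist}, and apply Claim \ref{sat} to $T_0$ and Claim \ref{unsat} to $T_1$.
\end{proof}

\begin{cor}
For $T_0,T_1$ as in Theorem \ref{main} and any $\mu$, every theory $T_*$ interpreting both has a model in which the interpreted model of $T_0$ is $\mu$-saturated and that of $T_1$ is not $\aleph_1$-saturated.
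\end{cor}

\begin{proof}
The Ramsey property, applied to distinct elements of a Skolemized model of $T_*$, gives a template $\Phi$ with $T_*\subseteq T_\Phi$. Assume $\mu\ge|T_0|+|T_1|$ and take $\Psi$ from Lemma \ref{exist}. The proofs of \S\ref{s:two} apply unchanged when each formula of $T_\ell$ is read as its translation, with its variables restricted to the domain of the interpretation.
\end{proof}

\section{Further remarks}\label{s:rem}

Definition \ref{resp} mentions neither $I$ nor $T$, and by (E) every countable member of $\mk$ embeds in $J$. So one template tests all countable contexts from $\mk$ at once.

\begin{concl}
Let $\Psi$ be $\mu$-resplendent. For every countable context $\xc'=(I',\mk)$ and every complete $T\subseteq T_\Psi$ with $|T|\le\mu$, the following are equivalent:
\begin{enumerate}
\item[(a)] $T$ is $\xc'$-superstable;
\item[(b)] $\GEM(I',\Psi)\rstr\tau(T)$ is $\mu^+$-saturated;
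\item[(c)] $\GEM(I',\Psi)\rstr\tau(T)$ is $\aleph_1$-saturated.
\end{enumerate}
\end{concl}

\begin{disc}
Three ideas used above are due to Malliaris and Shelah. The argument locating $s$ in Claim \ref{sat} is the first part of their proof of \cite[6.9]{MS}, and consistency of $p^s$ is essentially their weak definability. Defining a new function at all copies of $a_s$ simultaneously, as in Lemma \ref{exist}, is a device of \cite[4.20, 6.9, 6.14]{MS}. Omitting a type by placing its $n$th instance of shearing along the skeleton over $s_n$ is the plan of \cite[6.14]{MS}.

What is new here is Definition \ref{resp} and its use. It lets us pass from $s$ to all its copies once, in Lemma \ref{exist}, instead of within each half of the proof. It replaces the two chains of templates, each of whose successor steps needs a Skolemization and an extraction of indiscernibles, by one recursion on sets of sentences. And since the model in \S\ref{s:two} is fixed, there are no parameters to follow from one template to the next, and no need to show that the omitted type stays omitted while other types are being realized.
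\end{disc}

\end{document}
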